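# A short proof that quantum unipotent coordinate rings are quantum cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß, Leclerc and Schröer proved that the quantum coordinate ring $A_q(\mathfrak n(w))$ of a unipotent subgroup of a symmetric Kac–Moody group is a quantum cluster algebra. We prove this by a single induction on the length of $w$. Prepending a letter to a reduced word turns both algebras into skew polynomial rings in the same new variable. The proof uses no canonical bases, no specialization to the commutative theorem, no noncommutative unique factorization and no monoidal categorification. It also gives the integral form of the theorem and equality with the upper cluster algebra.

## 1. Introduction

Let $\mathfrak g$ be a Kac–Moody algebra with symmetric Cartan matrix $(a_{ij})_{i,j\in I}$, and let $w=s_{i_r}\cdots s_{i_1}$ be a reduced expression in its Weyl group. The algebra $A_q(\mathfrak n(w))$ has a basis of ordered monomials in the dual PBW generators $x_1,\dots,x_r$.

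In [GLS], a quantum cluster algebra $\mathcal A_{\mathbb Q(q)}(\mathcal C_w)$ is attached to a category $\mathcal C_w$ of modules over a preprojective algebra. Its initial variables are $Y_{V_1},\dots,Y_{V_r}$, and its frozen variables are not inverted. Let $D_k$ be the quantum flag minor $D_{\varpi_{i_k},\,s_{i_1}\cdots s_{i_k}\varpi_{i_k}}$. All these objects are recalled below.

**Theorem.** *There is an isomorphism of $\mathbb Q(q)$-algebras*
$$\kappa:\mathcal A_{\mathbb Q(q)}(\mathcal C_w)\xrightarrow{\ \sim\ }A_q(\mathfrak n(w)),\qquad \kappa(Y_{V_k})=D_k .$$
*It maps the $\mathbb Z[q^{\pm1}]$-form $\mathcal A_q(\mathcal C_w)$ onto $\bigoplus_{c\in\mathbb N^r}\mathbb Z[q^{\pm1}]\,x_1^{c_1}\cdots x_r^{c_r}$.*

The first assertion is the main theorem of [GLS] (Theorems 1.1 and 12.3). The second implies Conjecture 12.7 there.

### Previous proofs

The original proof identifies root vectors with minors by means of canonical bases. It then matches a quantum $T$-system with a mutation sequence from [GLS11], and ends with a dimension count at $q=1$ based on the commutative theorem of [GLS11]. A gap in that count was repaired in [GLS20].

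Goodearl and Yakimov [GY17, GY21] gave an independent proof through their theory of prime elements and unique factorization in quantum nilpotent algebras. Their result covers symmetrizable $\mathfrak g$, holds over $\mathbb Z[q^{\pm1/2}]$, and includes equality with the upper cluster algebra. Kang, Kashiwara, Kim and Oh [KKKO] obtained the integral form in the symmetric case using quiver Hecke algebras.

The extensions to non-reduced words by Qin [Q] and Bi [Bi] take the theorem as an input. Fei and Liu [FL] recognize certain upper cluster algebras as quantum Schubert cells, using Nichols algebras and global bases.

### What is new

The statements are thus known, and the contribution here is the proof. It rests on two short lemmas.

- **Lemma 2** treats a frozen vertex attached to a quiver by a single arrow. A comparison of a pole order with a degree shows that adding such a vertex adjoins one skew polynomial variable. This replaces the commutative theorem and the specialization argument in [GLS, GLS20], and the theory of prime elements in [GY17].
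- **Lemma 5** describes the effect of a braid symmetry on a matrix coefficient, and is proved by evaluating a bilinear form. It replaces the use of canonical bases.

The induction needs only one row of the $T$-system, and the powers of $q$ in that row never have to be computed.

No result of [GLS] is assumed. We use four standard facts about quantum groups (§2), the basic properties of quantum mutation including the Laurent phenomenon (§3), and, only to read off the seed and normalization of $\mathcal C_w$, three facts about preprojective algebras (§7). None of them relates quantum groups to cluster algebras.

Several ingredients are known, and we reprove them. The identities in Proposition 7(b),(c), and the idea of propagating them by divided powers, come from [FZ99, BZ, GLS]. The mutations in Lemma 4 form the first stage of the sequence in [GLS11, §13]; see also [FHOO] and [Q, §8]. The divisibility observation inside Lemma 2 goes back to [BFZ, §4] and [BZ, Lemma 5.6]. Leading terms as in Proposition 7(a) are central to [GY17]. Adjoining a vertex to a commutative upper cluster algebra is studied in [FW].

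## 2. Quantum groups

Until §7 we work over $\mathbb K=\mathbb Q(q^{1/2})$. Put $\mathbb A=\mathbb Z[q^{\pm1/2}]$. The symbol $q^\bullet$ denotes an unspecified integer power of $q^{1/2}$, which may differ at each occurrence.

The invariant form satisfies $(\alpha_i,\alpha_j)=a_{ij}$ and $(\alpha_i,\varpi_j)=\delta_{ij}$. The algebra $U_q(\mathfrak g)$ has generators $e_i,f_i,q^h$. With $t_i=q^{h_i}$, its coproduct is
$$\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad \Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i .$$
The subalgebra $U^+$ generated by the $e_i$ is graded by $\deg e_i=\alpha_i$.

**(Q1) The form** [Lu, 1.2.3, 33.1]. There is a nondegenerate symmetric bilinear form on $U^+$ for which different degrees are orthogonal, $(1,1)=(e_i,e_i)=1$, and for every word $u=e_{j_1}\cdots e_{j_s}$,
$$(yz,u)=\sum_{J\sqcup K=\{1,\dots,s\}}q^{\sigma(J,K)}(y,u_J)(z,u_K),\qquad \sigma(J,K)=\sum_{a\in K,\ b\in J,\ a<b}(\alpha_{j_a},\alpha_{j_b}).\tag{1}$$
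Here $u_J,u_K$ are subwords. In degree $\beta$, Lusztig's form is $(1-q^{-2})^{-\operatorname{ht}\beta}$ times this one.

Multiplying out the coproduct gives
$$\Delta u=\sum_{J\sqcup K} q^{\sigma(J,K)}\,u_J\Big(\prod_{a\in K}t_{j_a}\Big)\otimes u_K.\tag{2}$$
By definition, $A_q(\mathfrak n)$ is the graded dual of $U^+$, with the product dual to (2) with the $t_j$ omitted. So (1) says that the form identifies the algebras $U^+$ and $A_q(\mathfrak n)$. We make this identification.

**(Q2) Braid symmetries** [Lu, 5.2, 37.1]. Lusztig's $T_i=T'_{i,-1}$ is an automorphism of $U_q(\mathfrak g)$. It also acts on integrable modules, sends weight $\nu$ to $s_i\nu$, and satisfies $T_i(un)=T_i(u)T_i(n)$. If $n$ has weight $\nu$ and $e_in=0$, then $T_in=f_i^{(a)}n$ with $a=(\alpha_i,\nu)$.

**(Q3) Braid symmetries and the form** [Lu, 38.1.2, 38.1.6, 38.2.1]. The map $T_i$ sends $(U^+e_i)^\perp$ onto $(e_iU^+)^\perp$ and is an isometry between them for Lusztig's form. Moreover $U^+=\sum_{d\ge0}e_i^d\,(e_iU^+)^\perp$.

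Define an algebra automorphism $\tau_i$ of $U_q(\mathfrak g)$ by $\tau_i=(1-q^{-2})^{(\alpha_i,\beta)}T_i$ in degree $\beta$. Since $(\alpha_i,\beta)=\operatorname{ht}\beta-\operatorname{ht}s_i\beta$, the isometry in (Q3) reads
$$(\tau_iy,T_iy')=(y,y')\qquad\text{for }y,y'\in(U^+e_i)^\perp.\tag{3}$$

For a reduced word $\mathbf i=(i_1,\dots,i_r)$ put $w_k=s_{i_1}\cdots s_{i_k}$, $\beta_k=w_{k-1}\alpha_{i_k}$, and
$$x_k=\tau_{i_1}\cdots\tau_{i_{k-1}}(e_{i_k})=(1-q^{-2})^{1-\operatorname{ht}\beta_k}\,T_{i_1}\cdots T_{i_{k-1}}(e_{i_k}).$$
These are the dual PBW generators $E^*(\beta_k)$ of [GLS].

**(Q4) PBW monomials** ([Lu, 40.1–40.2], [LS], [Ki, §4.3]). The monomials $x_1^{c_1}\cdots x_r^{c_r}$ are linearly independent elements of $U^+$. For $k<l$, the element $x_lx_k-q^{(\beta_k,\beta_l)}x_kx_l$ is a linear combination of ordered monomials in $x_{k+1},\dots,x_{l-1}$.

By definition, $A_q(\mathfrak n(w))$ is the $\mathbb Q(q)$-span of the ordered monomials. Let $R_{\mathbf i}$ be their $\mathbb K$-span. By (Q4) it is an iterated skew polynomial ring, so it has a skew field of fractions.

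## 3. Adding a frozen vertex

Let $F$ be a skew field that is a $\mathbb K$-algebra. A *seed* $\Sigma$ in $F$ consists of the following data.

- A finite set of vertices, each *mutable* or *frozen*. They index the basis vectors $\varepsilon_k$ of a lattice.
- Elements $X_k\in F$ whose ordered monomials are linearly independent, such that $X_kX_l=q^{L(\varepsilon_k,\varepsilon_l)}X_lX_k$ for an integral skew form $L$.
- For each mutable $k$, a lattice vector $b_k$, its *column*, such that $L(b_k,\varepsilon_l)=2\delta_{kl}$ for all $l$.

Laurent monomials are normalized by $X^{\varepsilon_k}=X_k$ and $X^aX^c=q^{L(a,c)/2}X^{a+c}$. Write $[b]_+$ for the coordinatewise positive part of $b$.

*Mutation at $k$* replaces $\varepsilon_k$ by a new basis vector $\varepsilon_k^*$, with column $-b_k$ and variable
$$X_k^*=X^{[b_k]_+-\varepsilon_k}+X^{[-b_k]_+-\varepsilon_k}.$$
In every other column one substitutes
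$$\varepsilon_k\mapsto[\pm b_k]_+-\varepsilon_k^*,\tag{4}$$
where $\pm$ is the sign of the coefficient of $\varepsilon_k$ in that column. This is the usual matrix mutation. The result is again a seed, and mutation is an involution [BZ, §§3–4].

The *quantum cluster algebra* $\mathcal A(\Sigma)$ is the $\mathbb A$-algebra generated by the variables of all seeds mutation equivalent to $\Sigma$. Let $\mathcal T(\Sigma)$ be the $\mathbb A$-span of the $X^a$ with $a_k\ge0$ for all frozen $k$. The *upper cluster algebra* $\mathcal U(\Sigma)$ is the intersection of the $\mathcal T(\Sigma_1)$ over all $\Sigma_1$ mutation equivalent to $\Sigma$.

The Laurent phenomenon [BZ, Corollary 5.2] says that every cluster variable is a Laurent polynomial over $\mathbb A$ in each seed. We need its standard refinement (compare [FZ03, Proposition 11.2]).

**Lemma 1.** $\mathcal A(\Sigma)\subseteq\mathcal U(\Sigma)$.

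*Proof.* Fix a seed and a frozen variable $y$. Call a Laurent polynomial in this seed *good* if it has no negative power of $y$, and takes a positive value when $y$ is set to $0$ and the other variables and $q^{1/2}$ are set to $1$.

We show by induction on mutations that every cluster variable other than $y$ is good. The product $X_k^*X_k$ is a sum of two monomials with coefficients $q^\bullet$, and at least one does not contain $y$. So it is good. The lowest degree in $y$ is additive under products, and evaluation is multiplicative. As $X_k$ is good, so is $X_k^*$. ∎

In the next lemma we name vertices by their variables. We use twice that the powers of one variable of a seed are linearly independent over the skew field generated by the others, as one sees by clearing denominators.

**Lemma 2.** *Let $y$ be a frozen variable of $\Sigma$. Suppose that $y$ occurs in just one column, that of $z$, with coefficient $1$. Let $\Sigma'$ be obtained by deleting $y$ and freezing $z$. We also allow $y$ to occur in no column, in which case we put $z=1$ and only delete $y$. Let $F'$ be the skew field generated over $\mathbb K$ by the variables of $\Sigma'$.*

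*If $\mathcal A(\Sigma')=\mathcal U(\Sigma')$ and $\mathcal A(\Sigma)$ contains an element $x\in q^\bullet yz^{-1}+F'$, then*
$$\mathcal A(\Sigma)=\mathcal U(\Sigma)=\bigoplus_{d\ge0}x^d\mathcal A(\Sigma').$$

*Proof.* Mutations at vertices other than $z$ do not involve $y$, and by (4) they do not change its coefficient in any column. So every seed $\Sigma_1'$ equivalent to $\Sigma'$ arises in the same way from a seed $\Sigma_1$ equivalent to $\Sigma$. In particular,
$$\sum_d x^d\mathcal A(\Sigma')\subseteq\mathcal A(\Sigma)\subseteq\mathcal U(\Sigma)\subseteq\bigoplus_{d\ge0}y^dF'.$$
The last ring is a skew polynomial ring in $y$. The first sum is direct because $x$ has degree $1$ in $y$.

Let $0\neq f\in\mathcal U(\Sigma)$ have leading term $y^dc$, with $c\in F'$. We claim that $z^dc\in\mathcal T(\Sigma_1')$ for every $\Sigma_1'$.

Since $f\in\mathcal T(\Sigma_1)$, the coefficient $c$ is a Laurent polynomial in $\Sigma_1'$, and no frozen variable other than $z$ occurs in it with a negative exponent. This settles the case $z=1$. Otherwise it suffices to show that if $z^{-s}$ occurs in $f$ and $s>0$, then $s\le d$.

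Let $S\subset\mathcal T(\Sigma_1)$ be the span of the monomials not involving $z$. Mutating $\Sigma_1$ at $z$ gives $z^*=z^{-1}P$, where $P\in S$ has degree $1$ in $y$. Thus $(z^*)^s=z^{-s}P_s$ with $P_s\in\operatorname{Frac}S$ for all $s\in\mathbb Z$. For $s>0$, the element $P_s$ is a product of $s$ conjugates of $P$ by powers of $z$, so it lies in $S$ and has degree $s$ in $y$.

As $f$ also lies in the ring $\mathcal T$ of the mutated seed,
$$f=\sum_s(z^*)^sg_s=\sum_s z^{-s}P_sg_s\qquad\text{with }g_s\in S.$$
The $g_s$ are polynomial in $y$. Hence for $s>0$, a nonzero coefficient of $z^{-s}$ in $f$ has degree at least $s$ in $y$. This gives $s\le d$ and proves the claim.

Therefore $z^dc\in\mathcal U(\Sigma')=\mathcal A(\Sigma')$. The element $x^dz^dc$ has leading term $q^\bullet y^dc$. Subtracting a suitable $q^\bullet x^dz^dc$ from $f$ lowers its degree, and induction on the degree finishes the proof. ∎

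## 4. The matrices of a word

Fix $\mathbf i=(i_1,\dots,i_r)$. For $0\le k\le r$ and $j\in I$, let $k(j)$ be the last position $\le k$ carrying the letter $j$, or $0$ if there is none. Let $k^-$ and $k^+$ be the previous and next positions carrying $i_k$, with default values $0$ and $r+1$.

The vertices are $1,\dots,r$, and $k$ is mutable if $k^+\le r$. Put $\varepsilon_0=0$ and define
$$p_k=-\sum_{j\ne i_k}a_{i_kj}\,\varepsilon_{k(j)},\qquad b_k=\varepsilon_{k^-}-\varepsilon_{k^+}+p_{k^+}-p_k,\tag{5}$$
$$L(\varepsilon_k,\varepsilon_l)=(\varpi_{i_k}-w_k\varpi_{i_k},\ \varpi_{i_l}+w_l\varpi_{i_l})\qquad(k\le l).\tag{6}$$
The right side of (6) vanishes for $k=l$, and we extend $L$ to a skew form. In §7 we check that these are the matrices of [GLS].

**Lemma 3.** $L(b_k,\varepsilon_l)=2\delta_{kl}$.

*Proof.* For $\lambda=\sum c_j\varpi_j$ put $\varepsilon(s,\lambda)=\sum c_j\varepsilon_{s(j)}$. Then
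$$L(\varepsilon(s,\lambda),\varepsilon(t,\mu))=(\lambda-w_s\lambda,\ \mu+w_t\mu)\qquad(s\le t).\tag{7}$$
To see this, take $\lambda=\varpi_j$ and $\mu=\varpi_{j'}$, and note that $w_s\varpi_j=w_{s(j)}\varpi_j$. If $s(j)\le t(j')$, then (7) is (6). Otherwise $w_t\mu=w_s\mu$, so the right side equals $-(\mu-w_t\mu,\lambda+w_s\lambda)$, and (6) applies again.

Let $i=i_k$ and $\gamma=-\varpi_i-\sum_{j\ne i}a_{ij}\varpi_j$. Then $b_k=\varepsilon(k^+,\gamma)-\varepsilon(k-1,\gamma)$. The weight $s_i\gamma=\gamma+\alpha_i$ is fixed by all $s_j$ with $j\ne i$. Hence
$$\nu:=w_{k-1}\gamma=w_{k^+}\gamma=w_l(\gamma+\alpha_i)\qquad\text{for }k\le l<k^+.$$
Put $\mu=\varpi_{i_l}$, so that $\varepsilon_l=\varepsilon(l,\mu)$, and apply (7) to the two terms of $b_k$. If $l<k$ or $l\ge k^+$, they cancel. If $k\le l<k^+$, they give
$$-(\mu-w_l\mu,\gamma+\nu)-(\gamma-\nu,\mu+w_l\mu)=2(w_l\mu,\nu)-2(\mu,\gamma)=2(\mu,\alpha_i)=2\delta_{kl}.\qquad∎$$

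Now let $i=i_1$, and let $1=k_1<\dots<k_m$ be the positions carrying $i$. Let $\mathbf i'=(i_2,\dots,i_r)$, with its positions still numbered $2,\dots,r$.

Mutate successively at $k_1,\dots,k_{m-1}$. Write $u_a=\varepsilon_{k_a}$ and $\pi_a=p_{k_a}$. Let $v_{a+1}$ be the basis vector that replaces $u_a$ at step $a$, and put $v_1=0$.

**Lemma 4.**

(a) *Just before step $a$, the column of $u_a$ is $\pi_{a+1}-u_{a+1}-v_a$.*

(b) *At the end, $u_m$ occurs only in the column of $v_m$, with coefficient $1$; if $m=1$ it occurs nowhere. Deleting $u_m$, freezing $v_m$ (if $m>1$), and renaming $v_a$ as $\varepsilon_{k_a}$ for $a\geq 2$ gives the columns (5) of $\mathbf i'$.*

*Proof.* Part (a) holds for $a=1$ because $\pi_1=0$. If it holds for $a$, then by (4) step $a$ substitutes
$$u_a\mapsto\pi_{a+1}-v_{a+1}\qquad\text{or}\qquad u_a\mapsto u_{a+1}+v_a-v_{a+1},$$
according as the coefficient of $u_a$ is positive or negative. For $a+1<m$, the column of $u_{a+1}$ is $u_a-u_{a+2}+\pi_{a+2}-\pi_{a+1}$ until step $a$. That step turns it into $\pi_{a+2}-u_{a+2}-v_{a+1}$. This proves (a).

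After step $a$, the column of $v_{a+1}$ is $u_{a+1}+v_a-\pi_{a+1}$. If $a+1=m$, this is its final value. Otherwise step $a+1$ turns it into $v_a-v_{a+2}+\pi_{a+2}-\pi_{a+1}$. This is the required column of $\mathbf i'$, and it does not change again.

Finally, let $l$ be mutable with $i_l\ne i$. The part of $b_l$ involving the $u$'s is $c(u_{a'}-u_a)$, where $c=-a_{i_li}\ge0$, $k_a=l(i)$ and $k_{a'}=l^+(i)$. Steps $a,\dots,a'-1$ apply the second substitution repeatedly and replace $u_a$ by $u_{a'}+v_a-v_{a'}$. The result is $c(v_{a'}-v_a)$, as required. The other steps have no effect on this column. ∎

## 5. Matrix coefficients

All modules below are tensor products of the simple highest weight modules $V(\varpi_j)$. All vectors are weight vectors, and every linear form is supported on a single weight space.

For a vector $n$ of weight $\nu$ and a form $\xi$ supported in weight $\mu$, define $D(\xi,n)\in U^+$, of degree $\mu-\nu$, by
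$$(D(\xi,n),u)=\xi(un)\qquad(u\in U^+).$$
Comparing (1) and (2) gives
$$D(\xi\otimes\xi',n\otimes n')=q^{(\nu,\ \deg D(\xi',n'))}\,D(\xi,n)\,D(\xi',n').\tag{8}$$
We write $\xi e_i^dT_i$ for the form $n\mapsto\xi(e_i^dT_in)$, and similarly for other composites.

**Lemma 5.** *If $e_in=0$, then*
$$D(\xi,T_in)=\sum_{d\ge0}\frac{e_i^d}{(e_i^d,e_i^d)}\ \tau_iD(\xi e_i^dT_i,\,n).$$

*Proof.* Since $e_in=0$, every $D(\,\cdot\,,n)$ lies in $(U^+e_i)^\perp$. So $\tau_i$ sends it into $(e_iU^+)^\perp\subset U^+$, and the sum is finite for degree reasons.

Let $\partial$ be adjoint to left multiplication by $e_i$. Its kernel is $(e_iU^+)^\perp$. By (1), $\partial(xy)=\partial(x)y$ whenever $\partial y=0$. Hence
$$(e_i^dy,e_i^cy')=\delta_{cd}\,(e_i^d,e_i^d)\,(y,y')\qquad\text{for }y,y'\in(e_iU^+)^\perp.$$
Indeed, by symmetry we may assume $c\ge d$, and the left side is $(\partial^c(e_i^d)\,y,y')$.

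By (Q3), the elements $e_i^cT_i(u)$ with $u\in(U^+e_i)^\perp$ span $U^+$. Pair the right side of the lemma with such an element. By (3) we get
$$(D(\xi e_i^cT_i,n),u)=\xi\big(e_i^cT_i(un)\big)=\xi\big(e_i^cT_i(u)\,T_in\big),$$
which is also the pairing with the left side. ∎

Call a form *primitive* if it vanishes on the image of every $f_j$.

**Lemma 6.** *Let $\xi,\xi'$ be primitive forms on two modules. Let $n,n'$ be vectors killed by $e_j$ whose weights have the same pairing with $\alpha_j$. If $D(\xi,n)=cD(\xi',n')$ with $c\in\mathbb K$, then $D(\xi,T_jn)=cD(\xi',T_jn')$.*

*Proof.* For $u\in U^+$ we have $uf_j-f_ju\in U^+t_j+U^+t_j^{-1}$. So for any primitive $\xi$ and any vector $n$ of weight $\nu$, we have $\xi(uf_jn)=\xi(u'n)$, where $u'\in U^+$ depends only on $u$ and $(\alpha_j,\nu)$. The relation therefore survives applying any power of $f_j$ to both vectors. By (Q2), $T_j$ acts on both by the same divided power of $f_j$. ∎

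We use this together with the rule
$$T_j(n\otimes n')=T_jn\otimes T_jn'\qquad\text{if }e_jn=e_jn'=0.\tag{9}$$
It follows from (Q2) and $\Delta f_j^{(p)}=\sum_{a+b=p}q^{-ab}f_j^{(a)}\otimes t_j^{-a}f_j^{(b)}$. Only the term with both powers maximal survives, and its coefficient is $q^{-ab}q^{ab}=1$.

Let $m_j\in V(\varpi_j)$ be a highest weight vector, and let $\xi_j$ be the form taking the coefficient of $m_j$. Tensor products of the $\xi_j$ are primitive. We have $T_jm_j=f_jm_j$, and $T_lm_j=m_j$ for $l\ne j$.

If $(j_0,j_1,\dots,j_s)$ is reduced, then $e_{j_0}$ kills $T_{j_1}\cdots T_{j_s}m_j$. Otherwise $\varpi_j+s_{j_s}\cdots s_{j_1}\alpha_{j_0}$ would be a weight of $V(\varpi_j)$ above $\varpi_j$. Thus Lemmas 5 and 6 and rule (9) can be applied repeatedly along reduced words.

For the word $\mathbf i$, define
$$n_k=T_{i_1}\cdots T_{i_k}m_{i_k},\qquad D_k=D(\xi_{i_k},n_k),\qquad X_k=q^{(d_k,d_k)/4}D_k,$$
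where $d_k=\deg D_k=\varpi_{i_k}-w_k\varpi_{i_k}$. By (Q2), $n_k$ is the usual extremal vector, so $D_k$ is the flag minor of the Theorem. Put $X_0=1$.

We also need a bar involution. Let $c\mapsto\bar c$ invert $q^{1/2}$ in $\mathbb K$. For $y\in U^+$ of degree $\beta$, define $\bar y$ by
$$(\bar y,u)=q^{(\beta,\beta)/2}\,\overline{(y,u)}\qquad\text{for all words }u.$$
This is well defined because the Serre relations are invariant under $q\mapsto q^{-1}$. In every nonzero term of (1) we have $\sigma(J,K)+\sigma(K,J)=(\deg y,\deg z)$, so (1) gives $\overline{yz}=\bar z\,\bar y$.

Keep $i=i_1$ and $\mathbf i'=(i_2,\dots,i_r)$, and let $n_k',D_k',X_k'$ be the objects attached to $\mathbf i'$. Put $n_1'=m_i$ and $D_1'=X_1'=1$, so that $n_k=T_in_k'$ for all $k\geq1$. Set
$$Z_k=\tau_iX_k',\qquad R'=\tau_iR_{\mathbf i'}.$$
Then $R'$ is generated by $x_2,\dots,x_r$, and $x_1=e_i$. By (Q4),
$$R_{\mathbf i}=\bigoplus_{d\ge0}e_i^dR',\qquad ge_i\in q^\bullet e_ig+R'\quad\text{for homogeneous }g\in R'.\tag{10}$$

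**Proposition 7.**

(a) *All $X_k$ lie in $R_{\mathbf i}$. If $i_k\ne i$ then $X_k=Z_k$. If $i_k=i$ then $X_k\in q^\bullet e_iZ_k+R'$.*

(b) $X_kX_l=q^{L(\varepsilon_k,\varepsilon_l)}X_lX_k$.

(c) *If $i_k=i$ and $k>1$, then*
$$Z_kX_{k^-}=q^\bullet X_kZ_{k^-}+q^\bullet\prod_{j\ne i}X_{k(j)}^{-a_{ij}}.$$

(d) *All $X_k$ and $Z_k$ are bar-invariant.*

*Proof.* (a) Every $D(\xi,m_j)$ is a scalar. Lemma 5, (10) and induction on $k$, over all reduced words, give $D(\xi,T_{i_1}\cdots T_{i_k}m_j)\in R_{\mathbf i}$ for all $\xi$ and $j$.

For $j\ne i$ we have $\xi_je_i=0$ and $\xi_jT_i=\xi_j$. So Lemma 5 gives $D_k=\tau_iD_k'$ when $i_k\neq i$.

Let $\eta=\xi_ie_i$, the form taking the coefficient of $f_im_i$. Then $\eta e_i=0$ and $\eta T_i=\xi_i$. When $i_k=i$, Lemma 5 gives
$$D(\eta,n_k)=\tau_iD_k',\qquad D_k=e_i\,\tau_iD_k'+\tau_iD(\xi_iT_i,n_k').\tag{11}$$
The last term lies in $R'$. Since $s_i$ preserves $(\beta,\beta)$, the normalizing factors of $X_k$ and $Z_k$ agree when $i_k\ne i$. This proves (a).

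(b) Let $k<l$, and write $\lambda=\varpi_{i_k}$, $\mu=\varpi_{i_l}$, $\xi=\xi_{i_k}$, $\xi'=\xi_{i_l}$. Let $n=T_{i_{k+1}}\cdots T_{i_l}m_{i_l}$, of weight $\nu$. Since $D(\xi,m_{i_k})=1$, formula (8) gives
$$D(\xi\otimes\xi',m_{i_k}\otimes n)=q^{(\lambda,\mu-\nu)}D(\xi'\otimes\xi,n\otimes m_{i_k}).$$
Apply $T_{i_k},\dots,T_{i_1}$ in turn, using Lemma 6 and (9). The vectors become $n_k\otimes n_l$ and $n_l\otimes n_k$. By (8),
$$q^{(w_k\lambda,\,d_l)}D_kD_l=q^{(\lambda,\mu-\nu)+(w_l\mu,\,d_k)}D_lD_k.$$
As $(\lambda,\nu)=(w_k\lambda,w_l\mu)$, the right exponent minus the left one is $(d_k,\mu+w_l\mu)$. This is (6).

(c) On $V(\varpi_i)^{\otimes2}$ consider the form $\zeta=\eta\otimes\xi_i-q^{-1}\xi_i\otimes\eta$. It is supported in weight $2\varpi_i-\alpha_i$ and kills
$$f_i(m_i\otimes m_i)=q^{-1}f_im_i\otimes m_i+m_i\otimes f_im_i.$$
So it is primitive. Let $\zeta^\circ=\bigotimes_{j\ne i}\xi_j^{\otimes(-a_{ij})}$ and $n^\circ=\bigotimes_{j\ne i}m_j^{\otimes(-a_{ij})}$. Then
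$$D(\zeta,\,T_im_i\otimes m_i)=1=D(\zeta^\circ,n^\circ),$$
and the weights of the two vectors have the same pairing with every simple root.

Apply $T_{i_{k-1}},\dots,T_{i_1}$ in turn, using Lemma 6 and (9). The first vector becomes $n_k\otimes n_{k^-}$. Each factor $m_j$ of $n^\circ$ becomes $n_{k(j)}$, or remains $m_j$ if $k(j)=0$. Expanding by (8) gives
$$q^\bullet D(\eta,n_k)D_{k^-}-q^\bullet D_k\,D(\eta,n_{k^-})=q^\bullet\prod_{j\ne i}X_{k(j)}^{-a_{ij}}.$$
By (11), this is (c).

(d) By (a) and (11), each element in question is $q^{(\beta,\beta)/4}D(\xi,n_k)$, where $\xi$ is $\xi_{i_k}$ or $\xi_ie_i$, and $\beta$ is its degree. The vector $n_k$ is a product of divided powers of the $f_j$ applied to a highest weight vector. For a word $u$, compute $\xi(un_k)$ by moving the $e$'s past the $f$'s. Each commutator acts by a quantum integer, so the result is invariant under $q\mapsto q^{-1}$. Hence $\overline{D(\xi,n_k)}=q^{(\beta,\beta)/2}D(\xi,n_k)$, which is (d). ∎

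## 6. The induction

**Proposition 8.** *The elements $X_1,\dots,X_r$ and the columns (5) form a seed $\Sigma_{\mathbf i}$ in $\operatorname{Frac}R_{\mathbf i}$, and*
$$\mathcal A(\Sigma_{\mathbf i})=\mathcal U(\Sigma_{\mathbf i})=\bigoplus_{c\in\mathbb N^r}\mathbb A\,x_1^{c_1}\cdots x_r^{c_r}.$$

*Proof.* The case $r=0$ is trivial. Assume the result for $\mathbf i'$, and transport it by the isomorphism $\operatorname{Frac}R_{\mathbf i'}\to F':=\operatorname{Frac}R'$ induced by $\tau_i$. We obtain a seed $\Sigma'$ with variables $Z_2,\dots,Z_r$ such that
$$\mathcal A(\Sigma')=\mathcal U(\Sigma')=\bigoplus\mathbb A\,x_2^{c_2}\cdots x_r^{c_r}.$$
In particular, the variables of $\Sigma'$ generate $F'$.

*Step 1: $\Sigma_{\mathbf i}$ is a seed.* By (10) and Proposition 7(a), the leading term of $X_1^{c_1}\cdots X_r^{c_r}$ as a polynomial in $e_i$ is
$$q^\bullet e_i^dZ_2^{c_2}\cdots Z_r^{c_r},\qquad d=\sum_{i_k=i}c_k.$$
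Since $(d,c_2,\dots,c_r)$ determines $c$, these leading terms are linearly independent. Hence so are the monomials. The other conditions are Proposition 7(b) and Lemma 3.

*Step 2: mutating at $k_1,\dots,k_{m-1}$ produces the variables $Z_{k_2},\dots,Z_{k_m}$.* Suppose this holds for the first $a-1$ mutations. Then all variables of the current seed lie in $U^+$ and are bar-invariant.

Write the next new variable as $M_++M_-$, where $M_\pm$ are the two distinct normalized Laurent monomials in the definition of mutation. Put $X=X_{k_a}$ and $Z=Z_{k_{a+1}}$. Comparing Lemma 4(a) with Proposition 7(c) for $k=k_{a+1}$ gives
$$Z=q^sM_++q^tM_-\qquad\text{for some }s,t\in\tfrac12\mathbb Z.$$
The quantum torus of the current seed has an anti-involution that inverts $q^{1/2}$ and fixes all normalized monomials. It agrees with the bar of $U^+$ on the variables, and hence on polynomials in them, such as $ZX$. Therefore
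$$XZ=\overline{ZX}=X\,(q^{-s}M_++q^{-t}M_-).$$
So $s=t=0$, and $Z$ is the new variable.

*Step 3: apply Lemma 2.* In the seed reached in Step 2, take $y=X_{k_m}$ and $z=Z_{k_m}$; thus $z=1$ if $m=1$. By Lemma 4(b) and Proposition 7(a), this seed has the shape required in Lemma 2, and deleting $y$ and freezing $z$ gives $\Sigma'$.

The element $x_1=e_i=q^{-1/2}X_1$ lies in $\mathcal A(\Sigma_{\mathbf i})$. Proposition 7(a) gives $y\in q^\bullet x_1z+R'$, so $x_1\in q^\bullet yz^{-1}+F'$. Lemma 2 now yields
$$\mathcal A(\Sigma_{\mathbf i})=\mathcal U(\Sigma_{\mathbf i})=\bigoplus_{d\ge0}x_1^d\,\mathcal A(\Sigma').\qquad∎$$

## 7. Proof of the Theorem

It remains to compare $\Sigma_{\mathbf i}$ with the seed of $\mathcal C_w$, and to remove $q^{1/2}$.

### Definitions

Let $\Lambda$ be the preprojective algebra, with simple modules $S_j$ at the vertices and injective envelopes $\widehat I_j$. Write $[M,N]=\dim\operatorname{Hom}_\Lambda(M,N)$. The module $V_k\subseteq\widehat I_{i_k}$ is the last term of the chain that starts from $0$ and successively adjoins the $S_j$-isotypic part of the socle of the quotient, for $j=i_k,\dots,i_1$. The category $\mathcal C_w$ consists of the quotients of finite sums of the $V_k$. We use three facts.

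**(P1)** [BIRS]. The module $\bigoplus V_k$ is maximal rigid in $\mathcal C_w$, and its mutable summands are those with $k^+\le r$. Its quiver has an arrow $k\to k^-$ when $k^->0$, and $-a_{i_ki_l}$ arrows $k\to l$ when $k<l<k^+\le l^+$. Its columns are $b_k=\sum_{k\to l}\varepsilon_l-\sum_{l\to k}\varepsilon_l$. Mutation of a maximal rigid module $\bigoplus N_l$ at $k$ induces matrix mutation, and there is an exact sequence
$$0\to N_k^*\to\bigoplus_l N_l^{c_l}\to N_k\to0,\qquad c=[b_k]_+.$$

**(P2)** [CB, Lemma 1]. $\dim\operatorname{Ext}^1_\Lambda(M,N)=[M,N]+[N,M]-(\underline\dim\, M,\underline\dim\, N)$.

**(P3)** [GLS11, §9]. $\underline\dim\,V_k=\varpi_{i_k}-w_k\varpi_{i_k}=d_k$.

The initial seed of [GLS] has variables $X_{V_k}$, the columns in (P1), and the skew form $[V_k,V_l]-[V_l,V_k]$. Each cluster variable $X_N$ is labelled by the module $N$ obtained by the same mutations. The algebra $\mathcal A_q(\mathcal C_w)$ is generated over $\mathbb Z[q^{\pm1}]$ by the rescaled variables $Y_N=q^{-[N,N]/2}X_N$, and $\mathcal A_{\mathbb Q(q)}(\mathcal C_w)=\mathbb Q(q)\otimes\mathcal A_q(\mathcal C_w)$.

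### The seeds agree

Let $k$ be mutable and $j\ne i_k$. If $j$ occurs between $k$ and $k^+$, the arrows joining $k$ to positions carrying $j$ are $k\to k^+(j)$ and $k(j)\to k$, each with multiplicity $-a_{i_kj}$. Otherwise there are no such arrows, and $k^+(j)=k(j)$. Together with $k^+\to k\to k^-$, this gives the columns (5).

Let $k\le l$. Allowing zero layers, $V_k$ has a filtration whose layers from the bottom are sums of copies of $S_{i_l},\dots,S_{i_1}$. By induction on the layers, every map $V_k\to\widehat I_{i_l}$ carries this filtration into the chain defining $V_l$. Hence
$$[V_k,V_l]=[V_k,\widehat I_{i_l}]=(d_k,\varpi_{i_l}).$$
By (P2) and rigidity,
$$[V_k,V_l]-[V_l,V_k]=2(d_k,\varpi_{i_l})-(d_k,d_l),\tag{12}$$
which is (6).

By Proposition 8, we may therefore identify the seed of [GLS] with $\Sigma_{\mathbf i}$, through the isomorphism of skew fields $\kappa$ that sends $X_{V_k}$ to $X_k$. Since $[V_k,V_k]=(d_k,d_k)/2$, this identifies $Y_{V_k}$ with $D_k$.

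### Removing the square root

In the seed of a module $\bigoplus N_k$, put $|a|=\sum a_k\,\underline\dim\,N_k$. Then
$$L(a,c)\equiv(|a|,|c|)\pmod 2.$$
This holds in the initial seed by (12). It persists under mutation, because both $L$ and $|\cdot|$ are pulled back along $\varepsilon_k^*\mapsto[b_k]_+-\varepsilon_k$.

Put $Y^a=q^{-(|a|,|a|)/4}X^a$. By (P1) and (P2),
$$Y^{\varepsilon_k}=Y_{N_k},\qquad Y^aY^c=q^{(L(a,c)+(|a|,|c|))/2}\,Y^{a+c},\qquad Y_{N_k^*}=Y^{[b_k]_+-\varepsilon_k}+Y^{[-b_k]_+-\varepsilon_k}.$$
Only integer powers of $q$ occur in these formulas.

Let $\theta$ be the automorphism of $R_{\mathbf i}=\mathbb K\otimes_{\mathbb Q(q)}A_q(\mathfrak n(w))$ that fixes $A_q(\mathfrak n(w))$ and negates $q^{1/2}$. Extend it to the skew field of fractions. It fixes the $D_k$, which are defined over $\mathbb Q(q)$. By the formulas above, it fixes every $Y_N$.

Let $B=\bigoplus_c\mathbb Z[q^{\pm1}]\,x_1^{c_1}\cdots x_r^{c_r}$. Proposition 8 says that
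$$\mathcal A_q(\mathcal C_w)+q^{1/2}\mathcal A_q(\mathcal C_w)=B+q^{1/2}B.$$
Taking $\theta$-invariants gives $\mathcal A_q(\mathcal C_w)=B$. Extending scalars to $\mathbb Q(q)$ gives $\mathcal A_{\mathbb Q(q)}(\mathcal C_w)=A_q(\mathfrak n(w))$. ∎
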